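\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\iu{\mathrm{i}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\Om{\Omega}
\def\one{\mathbf{1}}

\DeclareMathOperator{\RE}{Re}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{An elementary proof of the essential spectrum theorem for convolution operators with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.} Borisov, Piatnitski and Zhizhina found the essential spectrum of the sum of a self-adjoint convolution operator with an integrable kernel and a continuous potential vanishing at infinity: it is the union of the spectra of the two summands. We give a short self-contained proof of their theorem. Its main step combines Bessel's inequality with the non-negativity of $(I-P-Q)^2$ for two orthogonal projections $P$ and $Q$. No compact operators, resolvents or Fredholm theory are involved. The proof also bounds the number of eigenvalues at a given distance from the essential spectrum.

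\medskip

\noindent{\bf Keywords:} convolution operator, potential, essential spectrum, discrete spectrum, uncertainty principle.

\medskip

\noindent{\bf Mathematics Subject Classification:} 47A10, 47G10, 42B10.
\end{quote}}

\section{Introduction}

This note concerns the operator
\begin{equation}\label{1.1}
\cL u=\cA u+Vu,\qquad (\cA u)(x):=\int\limits_{\R^d}a(x-y)u(y)\,dy,
\end{equation}
in $L_2(\R^d)$, where the kernel $a$ is integrable and Hermitian, and the potential $V$ is real, continuous and vanishes at infinity. Our purpose is to simplify the proof of the theorem of Borisov, Piatnitski and Zhizhina \cite[Theorem 2.1]{BPZ1} that describes the essential spectrum of $\cL$ and locates its discrete spectrum.

Such operators govern the population density in the continuous contact model, where $a$ describes the dispersal of offspring and $V$ the local excess of births over deaths; see \cite{KKP, KMV}. They are often called non-local Schr\"odinger operators. Unlike in the differential case, the potential is not a relatively compact perturbation, and both summands contribute to the essential spectrum.

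For a probability density $a$ and a non-negative compactly supported $V$, Kondratiev, Molchanov and Vainberg \cite[Theorem 4.1]{KMV} showed that the essential spectrum contains the spectra of both summands. Equality was proved in \cite{BPZ1} by means of Weyl sequences, the resolvents of the summands, and the compactness of a product of $\cA$ with a decaying function. The extension to discontinuous potentials in \cite{BPZ2} relies on the same argument for the harder inclusion. The shortest earlier route we know passes through an abstract result: if two bounded self-adjoint operators have a compact product, then, away from zero, the essential spectrum of their sum is the union of their essential spectra. This result is recalled as well known in \cite{Fe}.

We argue with quadratic forms instead. Up to a small error, the form of $\cL$ is controlled by the mass of $u$ in a bounded set plus the mass of its Fourier transform in another bounded set. Expanding one square shows that these masses add up to at most one, apart from an overlap term. By Bessel's inequality, only finitely many members of an orthonormal family can have an overlap above a given positive level. These two facts give the harder inclusion, and the easier one follows by translation.

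\section{Problem setup and main results}

We write $(\,\cdot\,,\,\cdot\,)$ and $\|\cdot\|$ for the scalar product and the norm in $L_2(\R^d)$, and $|X|$ and $\one_X$ for the measure and the indicator of a set $X$. Let
\begin{equation*}
a\in L_1(\R^d),\qquad a(-x)=\overline{a(x)},\qquad \hat a(\xi):=\int\limits_{\R^d}a(x)e^{-\iu x\cdot\xi}\,dx.
\end{equation*}
The function $\hat a$ is real and continuous, and it vanishes at infinity by the Riemann--Lebesgue lemma. Of $V$ we require only these same three properties. This covers the setting of \cite{BPZ1}, where $V$ is the Fourier transform of an integrable Hermitian function.

Let $\cF$ be the unitary Fourier transform in $L_2(\R^d)$, so that $\cF u=(2\pi)^{-d/2}\hat u$ for integrable $u$. We identify a bounded function $q$ with the operator of multiplication by it and put $q(D):=\cF^{-1}q\cF$. By the convolution theorem $\cA=\hat a(D)$. Hence the operator $\cL=\hat a(D)+V$ in (\ref{1.1}) is bounded and self-adjoint.

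Let $a_{\min}$, $a_{\max}$ be the infimum and the supremum of $\hat a$, and let $V_{\min}$, $V_{\max}$ be those of $V$. We set
\begin{equation*}
\mu_0:=\min\{a_{\min},V_{\min}\},\qquad \mu_1:=\max\{a_{\max},V_{\max}\},\qquad M:=\max\{|\mu_0|,|\mu_1|\}.
\end{equation*}
Since $\hat a$ and $V$ vanish at infinity, we have $\mu_0\leqslant0\leqslant\mu_1$, and for each $\e>0$ the sets
\begin{equation*}
X_\e:=\{x:\,|V(x)|>\e\},\qquad \Om_\e:=\{\xi:\,|\hat a(\xi)|>\e\}
\end{equation*}
are bounded. As usual, the discrete spectrum consists of the isolated eigenvalues of finite multiplicity, and the essential spectrum is the rest of the spectrum $\sigma(\cL)$. Eigenvalues are counted with multiplicity.

The main result is \cite[Theorem 2.1]{BPZ1}, supplemented by estimate (\ref{2.1}).

\begin{theorem}\label{thES}
The operator $\cL$ has essential spectrum $[\mu_0,\mu_1]$. Its discrete spectrum is contained in
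\begin{equation*}
[a_{\min}+V_{\min},\mu_0)\cup(\mu_1,a_{\max}+V_{\max}]
\end{equation*}
and has no accumulation points other than, possibly, $\mu_0$ and $\mu_1$. Moreover, for each $\e>0$ the number of eigenvalues at distance at least $4\e$ from $[\mu_0,\mu_1]$ is at most
\begin{equation}\label{2.1}
\frac{M^2\,|X_\e|\,|\Om_\e|}{(2\pi)^d\,\e^2}.
\end{equation}
\end{theorem}

A weighted version of the same argument gives the bound of \cite[Theorem 2.8]{BPZ1} for the total number of eigenvalues below $\mu_0$. It is not needed for Theorem~\ref{thES}. We write $h_-:=\max\{-h,0\}$.

\begin{theorem}\label{thUB}
Suppose that $\mu_0<0$ and
\begin{equation*}
I_V:=\int\limits_{\R^d}\frac{V_-(x)\,dx}{|\mu_0|-V_-(x)}<\infty,\qquad
I_a:=\frac{1}{(2\pi)^d}\int\limits_{\R^d}\frac{\hat a_-(\xi)\,d\xi}{|\mu_0|-\hat a_-(\xi)}<\infty.
\end{equation*}
Then $\cL$ has at most $I_aI_V$ eigenvalues below $\mu_0$.
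\end{theorem}

In \cite{BPZ1} this is stated for $\mu_0=V_{\min}$ and with both denominators of the opposite sign, which leaves the product unchanged. If $\mu_0=0$, then $\cL\geqslant0$ and there is nothing to count.

\section{Discussion of main results}

We first compare our proof of Theorem~\ref{thES} with the route through compact products. Written out in full, that route consists of the following steps.
\begin{enumerate}
\item[(i)] A Hilbert--Schmidt estimate is proved for the product of truncated versions of $V$ and $\cA$.
\item[(ii)] Hilbert--Schmidt operators and their norm limits are compact, so $V\cA$ is compact.
\item[(iii)] The identity $(V-\l)(\cA-\l)=V\cA-\l(\cL-\l)$ is combined with the description of the essential spectrum by Weyl sequences or by invertibility modulo compact operators.
\item[(iv)] The essential spectra of the summands are found, and the point $\l=0$, where this identity gives no information about $\cL$, is treated separately.
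\end{enumerate}
Our proof keeps step (i), in the form of Bessel's inequality. In the harder inclusion, steps (ii) and (iii) and the theory behind them are replaced by the pointwise bounds (\ref{4.2}) and the one-line identity (\ref{4.4}). The easier inclusion takes two triangle inequalities, and the point $\l=0$ plays no special role. From operator theory we use only the spectral theorem and the spectrum of a multiplication operator. Since no compactness argument intervenes, the proof produces the explicit bound (\ref{2.1}). This bound is finite for all admissible $a$ and $V$, including those with infinitely many eigenvalues.

The individual tools are classical. The pair of projections onto a set in space and a set in frequency comes from the work of Slepian, Pollak and Landau on the uncertainty principle; see \cite{LP} and the survey \cite{FS}. Identity (\ref{4.4}) gives a crude form of the known inequalities for two projections \cite{LP, Le}, and Lemma~\ref{lmB} is the standard Hilbert--Schmidt computation. That an orthonormal family localized in both space and frequency must be finite goes back to Shapiro, with quantitative versions by Jaming and Powell \cite{JP} and Malinnikova \cite{Ma}. The proof of \cite[Theorem 2]{Ma} is the closest precedent for our counting step. Translating test functions to infinity is also standard; see \cite{GI} for a general theory. The proof of Theorem~\ref{thUB} is the Birman--Schwinger argument, used in this setting in \cite{KMV, BPZ1}, recast as the completion of a square. Our contribution is the reduction of Theorem~\ref{thES} to (\ref{4.3}) and (\ref{4.4}).

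Our argument uses the fact that the spectra of the summands together form a segment, as they always do under the assumptions of \cite{BPZ1}. It does not detect the gaps that may open for the discontinuous potentials of \cite{BPZ2}. The sufficient conditions for the existence of eigenvalues in \cite[Theorems 2.2--2.7]{BPZ1} are separate results and are not considered here.

\section{Essential spectrum}

The proof of Theorem~\ref{thES} needs one auxiliary inequality.

\begin{lemma}\label{lmB}
If $p,q\in L_2(\R^d)$ are real and bounded, and $u_1,\ldots,u_N$ are orthonormal, then
\begin{equation*}
\sum_{j=1}^N\|q(D)\,p\,u_j\|^2\leqslant(2\pi)^{-d}\|p\|^2\|q\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\cF[pu_j](\xi)=(2\pi)^{-d/2}(u_j,\,p\,e^{\iu\xi\cdot x})$, so Bessel's inequality gives $\sum_j|\cF[pu_j](\xi)|^2\leqslant(2\pi)^{-d}\|p\|^2$ for each $\xi$. Multiply by $q(\xi)^2$ and integrate.
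\end{proof}

\subsection{Proof of Theorem~\ref{thES}}

\emph{Step 1: the segment $[\mu_0,\mu_1]$ lies in the essential spectrum.} The spectrum of multiplication by a continuous function is the closure of its range. Thus $\sigma(\cA)=[a_{\min},a_{\max}]$ and $\sigma(V)=[V_{\min},V_{\max}]$. Both segments contain zero, so their union is $[\mu_0,\mu_1]$.

Translations commute with $\cA$, and multiplication by $e^{\iu y\cdot x}$ commutes with $V$. Therefore, for $\l\in\R$, $y\in\R^d$ and $\|u\|=1$,
\begin{equation}\label{4.1}
\begin{aligned}
\|(\cL-\l)\,u(\,\cdot\,-y)\|&\leqslant\|(\cA-\l)u\|+\|V(\,\cdot\,+y)\,u\|,
\\
\|(\cL-\l)\,e^{\iu y\cdot x}u\|&\leqslant\|(V-\l)u\|+\|\hat a(\,\cdot\,+y)\,\cF u\|.
\end{aligned}
\end{equation}
If $\l\in[\mu_0,\mu_1]$, then in one of these two lines the first term on the right can be made arbitrarily small by the choice of $u$. For fixed $u$, the second term tends to zero as $|y|\to\infty$ by dominated convergence. Hence $[\mu_0,\mu_1]\subseteq\sigma(\cL)$. If $\mu_0<\mu_1$, no point of this segment is isolated, so all of them belong to the essential spectrum. If $\mu_0=\mu_1$, then $\cL=0$ and the theorem is trivial.

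\medskip

\emph{Step 2: the rest of the spectrum is discrete.} Fix $\e>0$ and consider the orthogonal projections $P:=\one_{X_\e}$ and $Q:=\one_{\Om_\e}(D)$. By the definition of $X_\e$ and $\Om_\e$,
\begin{equation}\label{4.2}
\mu_0\one_{X_\e}-\e\leqslant V\leqslant\mu_1\one_{X_\e}+\e,\qquad
\mu_0\one_{\Om_\e}-\e\leqslant \hat a\leqslant\mu_1\one_{\Om_\e}+\e.
\end{equation}
Hence, for $\|u\|=1$,
\begin{equation}\label{4.3}
\mu_0s-2\e\leqslant(\cL u,u)\leqslant\mu_1s+2\e,\qquad s:=\|Pu\|^2+\|Qu\|^2.
\end{equation}
On the other hand, since $(Pu,u)+(Qu,u)=s$,
\begin{equation}\label{4.4}
0\leqslant\|u-Pu-Qu\|^2=1-s+2\RE(QPu,u).
\end{equation}
Thus $s\leqslant1+2\|QPu\|$. As $-M\leqslant\mu_0\leqslant0\leqslant\mu_1\leqslant M$, inequalities (\ref{4.3}) become
\begin{equation}\label{4.5}
\mu_0-2\e-2M\|QPu\|\leqslant(\cL u,u)\leqslant\mu_1+2\e+2M\|QPu\|.
\end{equation}

Let $H_-$ and $H_+$ be the spectral subspaces of $\cL$ for the half-lines $(-\infty,\mu_0-4\e]$ and $[\mu_1+4\e,+\infty)$. They are orthogonal to each other, and by (\ref{4.5}) each unit vector $u$ in either of them satisfies $M\|QPu\|\geqslant\e$. For orthonormal $u_1,\ldots,u_N\in H_-\cup H_+$, Lemma~\ref{lmB} then gives
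\begin{equation*}
N\e^2\leqslant M^2\sum_{j=1}^N\|QPu_j\|^2\leqslant(2\pi)^{-d}M^2\,|X_\e|\,|\Om_\e|.
\end{equation*}
So $\dim H_-+\dim H_+$ does not exceed (\ref{2.1}). Since $\e$ is arbitrary, the spectrum outside $[\mu_0,\mu_1]$ consists of isolated eigenvalues of finite multiplicity, which can accumulate only at $\mu_0$ and $\mu_1$. They lie in the stated intervals because $a_{\min}+V_{\min}\leqslant\cL\leqslant a_{\max}+V_{\max}$. \qed

\section{Upper bound for the number of discrete eigenvalues}

Here we prove Theorem~\ref{thUB}. Fix $E<\mu_0$ and put
\begin{equation*}
f:=\frac{V_-}{|E|},\qquad g:=\frac{\hat a_-}{|E|},\qquad F:=\frac{f}{1-f},\qquad G:=\frac{g}{1-g},\qquad \cB:=I-g(D).
\end{equation*}
We have $0\leqslant f,g\leqslant|\mu_0|/|E|<1$. Hence $F$ and $G$ are bounded, $\cB$ is positive definite, and $\cB^{-1}=I+G(D)$. Also $\int F\,dx\leqslant I_V$ and $(2\pi)^{-d}\int G\,d\xi\leqslant I_a$.

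Let $S$ be the span of the eigenfunctions of $\cL$ with eigenvalues at most $E$. It is finite-dimensional by Theorem~\ref{thES}. Since $\cL\geqslant E\,(f+g(D))$ and $E<0$, each $u\in S$ satisfies $(\cB u,u)\leqslant(fu,u)$. In place of (\ref{4.4}) we now write
\begin{align*}
0\leqslant\|\cB^{1/2}u-\cB^{-1/2}fu\|^2&=(\cB u,u)-2(fu,u)+\|fu\|^2+(G(D)fu,fu)
\\
&\leqslant-(f(1-f)u,u)+(G(D)fu,fu).
\end{align*}
For $w:=(f(1-f))^{1/2}u$ we have $fu=F^{1/2}w$, and the last inequality reads
\begin{equation*}
\|w\|^2\leqslant\|G^{1/2}(D)F^{1/2}w\|^2.
\end{equation*}
The linear map $u\mapsto w$ is injective on $S$: if $w=0$, then $fu=0$, so $(\cB u,u)\leqslant0$ and $u=0$. Applying Lemma~\ref{lmB} to an orthonormal basis $\{w_j\}$ of its image, we get
\begin{equation*}
\dim S\leqslant\sum_j\|G^{1/2}(D)F^{1/2}w_j\|^2\leqslant I_aI_V.
\end{equation*}
Letting $E$ increase to $\mu_0$ proves the theorem. \qed

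\end{document}
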